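\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Aff}{\widetilde{\mathfrak{S}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Depth beyond the classical Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen and Tenner showed that the depth of a permutation is the sum of the sizes of its excedances. We extend their formula uniformly to all finite simply laced Coxeter groups, including $E_6$, $E_7$, and $E_8$. We show that depth is always realized by a reduced factorization in a finite Coxeter group if and only if the group has no component of type $H_4$. Petersen and Tenner asked whether depth is always realized by a directed path in the Bruhat graph. We prove that it is in every finite or affine Weyl group, and that in general it is not. Finally, for affine permutations of period $n$ we give an excedance formula that is correct to within $n-1$, and we show that computing depth exactly is NP-hard.
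\end{abstract}

\maketitle

\section{Introduction}

Suppose that we sort a list by swapping pairs of entries, and that each swap is charged the distance between the two positions involved. The list $35142$ can be sorted for a total charge of $1+1+2+1=5$:
\[ 35142 \xrightarrow{(23)} 31542 \xrightarrow{(12)} 13542 \xrightarrow{(35)} 13245 \xrightarrow{(23)} 12345. \]
To see that this is best possible, cut the list after position $k$. For $k=1,2,3,4$, the numbers of entries that must cross the cut from left to right are $1,2,1,1$. A swap carries one such entry across each cut that it spans, and it pays $1$ for each. So the four cuts give four separate lower bounds, and one sorting meets them all at once. This sorting also wastes no motion. Its transpositions have $1+1+3+1=6$ inversions in total, exactly as many as $35142$, and in particular every swap lowers the number of inversions.

The purpose of this paper is to find out how much of this picture survives in other Coxeter groups. Let $(W,S)$ be a Coxeter system with reflections $T$, length $\ell$, and reflection length $\ell_T$. Petersen and Tenner \cite{PT} give a reflection $t$ the depth $\dep(t)=(\ell(t)+1)/2$. The \emph{cost} of a factorization $w=t_1\cdots t_k$ into reflections is $\sum_i\dep(t_i)$, and the \emph{depth} $\dep(w)$ is the least cost of a factorization of $w$. Their main theorem is that
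\begin{equation}\label{eq:PT}
\dep(w)=\sum_{w(i)>i}(w(i)-i)\qquad\text{for } w\in\Sym_n,
\end{equation}
which is half of the disarray studied by Diaconis and Graham \cite{DG}. Bagno, Biagioli, Novick, and Woo \cite{BBNW} found formulas in types $B$ and $D$, with a separate sorting algorithm for each type. We know of no earlier determination of depth in an exceptional finite group or an affine group of rank greater than two.

Our first result extends \eqref{eq:PT}. Let $W$ be finite and simply laced, with roots of squared length $2$ and fundamental weights $\omega_s$. Make the orbit $W\omega_s$ into a graph by joining $\mu$ to its reflection $t_\beta\mu$, for each root $\beta$, with an edge of length $|\ip{\mu}{\beta}|$. Let $d_s(w)$ be the distance from $\omega_s$ to $w\omega_s$ in this graph.

\begin{thm}\label{thm:formula}
If $W$ is finite and simply laced, then every $w\in W$ satisfies
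\[ \dep(w)=\sum_{s\in S}d_s(w). \]
\end{thm}

In $\Sym_n$, the numbers $d_s(w)$ count the entries that cross each cut, and we recover \eqref{eq:PT}.

\begin{remark}[Minimal degrees]
Theorem~\ref{thm:formula} draws on ideas from quantum Schubert calculus. The distances $d_s$ are minimal degrees of chains in the sense of Fulton and Woodward \cite{FW}, and the fact that they can be minimized simultaneously rests on a lemma of Postnikov \cite{Pos} about the quantum Bruhat graph of \cite{BFP}. Mili\'cevi\'c and Viehmann \cite[Proposition 4.11]{MV} and Sadhukhan \cite{Sad} describe the resulting minimal weight by factorizations in which lengths add. What we contribute to Theorem~\ref{thm:formula} is the identification with depth in all simply laced types.
\end{remark}

Call a factorization $w=t_1\cdots t_k$ \emph{optimal} if its cost is $\dep(w)$, and \emph{reduced} if $\sum_i\ell(t_i)=\ell(w)$. Let $\ell_R(w)$ be the least number of factors in a reduced factorization of $w$. In \cite{BBNW} it is shown that every element of a classical group has a reduced optimal factorization, and the other Coxeter groups are left open. We settle the finite case.

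\begin{thm}\label{thm:reduced}
Let $W$ be a finite Coxeter group. Then
\[ \dep(w)=\frac{\ell(w)+\ell_R(w)}{2}\quad\text{for all } w\in W \]
if and only if $W$ has no component of type $H_4$.
\end{thm}

The identity also fails in affine type $\widetilde{A}_2$ (Example~\ref{ex:A2}). A weaker requirement is that the factorization be \emph{directed}, meaning that the lengths of $e,\ t_1,\ t_1t_2,\ \ldots$ increase. These elements then form a directed path in the Bruhat graph. Dyer \cite{Dyer} proved that reflection length is always realized by such a path, and Petersen and Tenner asked whether the same holds for depth \cite[Question 2.6]{PT}. (They also asked whether the path can have $\ell_T(w)$ edges, which was disproved in \cite{BBNW}.) We answer their question.

\begin{thm}\label{thm:directed}
Every element of a finite or affine Weyl group has a directed optimal factorization. However, the rank six Coxeter group $\Sym_6*\mathbb{Z}/2\mathbb{Z}$ has an element with no directed optimal factorization.
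\end{thm}

Lewis and Tenner \cite{LT} extended \eqref{eq:PT} to the affine symmetric group $\Aff_n$ for a different cost function, and they left open the problem of computing depth there. Put $f(d)=d-\lfloor (d-1)/n\rfloor$ for $d\ge1$ and $f(d)=0$ for $d\le 0$. For $w\in\Aff_n$, let
\[ L^+(w)=\sum_{i=1}^n f(w(i)-i),\qquad L^-(w)=\sum_{i=1}^n f(i-w(i)), \]
and let $L(w)=\max\{L^+(w),L^-(w)\}$.

\begin{thm}\label{thm:affine}
Let $w\in\Aff_n$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item We have $L(w)\le\dep(w)\le L(w)+n-1$.
\item If $w$ is a translation, or if $w(i)\le i+n$ for all $i$, then $\dep(w)=L(w)$.
\item Given $n$ and $w(1),\ldots,w(n)$, even in unary, it is NP-hard to decide whether $\dep(w)=L(w)$.
\end{enumerate}
\end{thm}

Part (b) contains \eqref{eq:PT}. Part (c) shows that, unless $\mathrm{P}=\mathrm{NP}$, no formula that can be evaluated in polynomial time gives the depth of every affine permutation.

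Section~\ref{sec:fold} develops the main tool, which is a way of folding a factorization. Theorems~\ref{thm:formula} and~\ref{thm:reduced} are proved in Section~\ref{sec:finite}, Theorem~\ref{thm:directed} in Section~\ref{sec:directed}, and Theorem~\ref{thm:affine} in Section~\ref{sec:affine}. Table~\ref{tab:summary} collects the results on optimal factorizations, together with the one finite case that we do not settle.

\begin{table}[h]
\[
\begin{array}{l||c|c}
W & \text{reduced} & \text{directed}\\ \hline
\text{finite, with no component } H_4 & \text{yes} & \text{yes}\\
H_4 & \text{no} & \text{not settled}\\
\text{affine} & \text{no in } \widetilde{A}_2 & \text{yes}\\
\Sym_6*\mathbb{Z}/2\mathbb{Z} & \text{no} & \text{no}
\end{array}
\]
\caption{Whether every element of $W$ has an optimal factorization of the given kind.}\label{tab:summary}
\end{table}

\section{Folding in a Coxeter group}\label{sec:fold}

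Our references for standard facts are \cite{BB} and \cite{H}. We use the geometric representation, scaled so that every root satisfies $\ip{\beta}{\beta}=2$. Thus $t_\beta(v)=v-\ip{v}{\beta}\beta$. We write $\alpha_t$ for the positive root of a reflection $t$, and $\dep(\alpha_t)=\dep(t)$. If $s\in S$ and $\beta\ne\alpha_s$ is a positive root, then \cite[Lemma 4.6.2]{BB}
\begin{equation}\label{eq:rule}
\dep(s\beta)=\dep(\beta)-\operatorname{sgn}\ip{\beta}{\alpha_s}.
\end{equation}
Every positive root $\beta$ has $\ip{\beta}{\alpha_s}>0$ for some $s\in S$.

A factorization with $k$ factors costs $\frac12(k+\sum_i\ell(t_i))$. Hence $\dep(w)\le(\ell(w)+\ell_R(w))/2$, with equality exactly when some optimal factorization is reduced. Reduced factorizations are directed. All of these notions can be studied one irreducible component at a time, so we may assume that $W$ is irreducible.

\subsection{Folding a factorization}

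Let $N(w)=\{r\in T:\ell(rw)<\ell(w)\}$. A reflection $r$ lies in $N(w)$ exactly when $w^{-1}\alpha_r$ is negative. We have $|N(w)|=\ell(w)$, and $N(uv)$ is the symmetric difference of $N(u)$ and $uN(v)u^{-1}$.

Given a factorization $w=t_1\cdots t_k$, put $x_i=t_1\cdots t_i$ and $C_i=x_{i-1}N(t_i)x_{i-1}^{-1}$. Then $N(x_j)$ is the symmetric difference of $C_1,\ldots,C_j$. If $r\in C_i$, then $r=x_{i-1}t'x_{i-1}^{-1}$ for some $t'\in N(t_i)$. To \emph{fold step $i$ along $r$} is to replace $t_i$ by $t't_i$. This multiplies the whole product on the left by $r$, and if $t'=t_i$ then it simply deletes the step. We obtain the following version of the usual deletion argument.

\begin{obs}\label{obs:fold}
Let $w=t_1\cdots t_k$ be a factorization.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $r\in N(w)$, then some step can be folded along $r$, and the new product is $rw$.
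\item If the factorization is not reduced, then some $r$ lies in both $C_i$ and $C_j$ with $i<j$. Folding both steps along $r$ leaves the product equal to $w$.
\item If $\ell(x_j)<\ell(x_{j-1})$, then in \textup{(b)} we may take $r=x_jx_{j-1}^{-1}$, and the fold deletes step $j$.
\end{enumerate}
\end{obs}

For (c), note that this $r$ lies in $C_j$ and in $N(x_{j-1})$, and therefore in some $C_i$ with $i<j$.

\subsection{The cost of a fold}

A step that is folded but not deleted is no longer a reflection, so it has to be factored again.

\begin{lem}\label{lem:split}
Let $W$ be a finite or affine Weyl group. Let $t\in T$ and $t'\in N(t)$, with $t'\neq t$. Then $t't=ab$ for some $a,b\in T$ such that either
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\dep(a)+\dep(b)\le\dep(t)$, or
\item $W$ is affine, $\dep(a)+\dep(b)=\dep(t)+1$, and $\dep(a),\dep(b)\ge2$.
\end{enumerate}
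\end{lem}

\begin{proof}
The bilinear form is positive definite in the finite case and positive semidefinite in the affine case. In both cases, the inner product of two roots belongs to
\[ I=\{0,\pm1,\pm\sqrt2,\pm\sqrt3,\pm2\}. \]

Suppose first that $W$ is finite, or that $t't$ does not have order $3$. We prove (i), with the extra property $\ip{\alpha_a}{\alpha_b}<0$, by induction on $\dep(t)$. The reflection $t$ is not simple, since $t'\ne t$. Choose $s\in S$ with $\ip{\alpha_t}{\alpha_s}>0$, and let $u=sts$. Then $\dep(u)=\dep(t)-1$ and $\ip{\alpha_u}{\alpha_s}<0$, and
\[ N(t)=\{s\}\cup sN(u)s\cup\{tst\}. \]
If $t'=s$ then $t't=us$, and if $t'=tst$ then $t't=su$. Both factorizations are as required.

Otherwise $t'=su's$ with $u'\in N(u)$ and $u'\ne u$. The element $u'u$ is conjugate to $t't$. By induction $u'u=cd$, where $\dep(c)+\dep(d)\le\dep(t)-1$ and $\ip{\alpha_c}{\alpha_d}<0$. If $s\in\{c,d\}$, then $t't=scds=dc$, and we are done. If not, take $a=scs$ and $b=sds$, whose roots are $s\alpha_c$ and $s\alpha_d$. By \eqref{eq:rule}, this choice works unless $\ip{\alpha_c}{\alpha_s}$ and $\ip{\alpha_d}{\alpha_s}$ are both negative. In that event the three inner products among $\alpha_c,\alpha_d,\alpha_s$ are all at most $-1$, so the nonzero vector $v=\alpha_c+\alpha_d+\alpha_s$ has $\ip{v}{v}\le0$. This is impossible if $W$ is finite. If $W$ is affine, it forces all three inner products to equal $-1$. Then $cd$ has order $3$, which we have excluded.

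Now suppose that $W$ is affine and that $t't$ has order $3$. Write $\beta=\alpha_t$ and $\alpha=\alpha_{t'}$. Since $t\alpha$ is negative, we have $\ip{\alpha}{\beta}=1$, and $\alpha'=\beta-\alpha$ is a positive root. Moreover $\ip{\alpha}{\alpha'}=-1$ and $t't=t_{\alpha'}t_\alpha$. If $\alpha$ or $\alpha'$ is simple, then $\dep(\beta)=\dep(\alpha)+\dep(\alpha')$ by \eqref{eq:rule}. So it is enough to prove that
\begin{equation}\label{eq:defect}
\dep(\alpha)+\dep(\alpha')\le\dep(\beta)+1.
\end{equation}

Regard the roots as affine functions on the Euclidean space on which $W$ acts \cite[Section 6.5]{H}, and fix a point $p$ in the fundamental alcove. For a positive root $\delta$, let $m(\delta)$ be the number of walls parallel to the wall of $\delta$ that lie strictly between it and $p$. (This is the number of positive roots strictly dominated by $\delta$, in the sense of Brink and Howlett \cite{BH}.) Parallel walls are equally spaced, so $m(\delta)=\lfloor\delta(p)/c_\delta\rfloor$ for a constant $c_\delta>0$ that depends only on the orbit of $\delta$. The roots $\alpha$, $\alpha'$, and $\beta=\alpha+\alpha'$ lie in one orbit, and so
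\begin{equation}\label{eq:m}
m(\beta)\le m(\alpha)+m(\alpha')+1.
\end{equation}

Let $h=\dep+m$. For $\delta\ne\alpha_s$, we have $m(s\delta)=m(\delta)$ unless the walls of $\delta$ and $\alpha_s$ are parallel. In the parallel case, $\ip{\delta}{\alpha_s}=\pm2$ and $m(s\delta)=m(\delta)\mp1$. Therefore
\[ h(s\delta)=h(\delta)-g(\ip{\delta}{\alpha_s}), \]
where $g(\pm2)=\pm2$ and $g(x)=\operatorname{sgn}x$ otherwise. If three elements of $I$ sum to zero, then either one of them is zero or they are $\pm(1,1,-2)$. Hence $g(x+y)=g(x)+g(y)$ whenever $x,y,x+y\in I$.

We claim that $h(\beta)=h(\alpha)+h(\alpha')$ for every such triple of positive roots. This is immediate if $\alpha$ or $\alpha'$ is simple. Otherwise choose $s$ with $\ip{\beta}{\alpha_s}>0$. Applying $s$ gives another triple of positive roots, lowers $\dep(\beta)$, and does not change $h(\beta)-h(\alpha)-h(\alpha')$. The claim follows by induction, and together with \eqref{eq:m} it gives \eqref{eq:defect}.
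\end{proof}

\section{Depth in a finite Coxeter group}\label{sec:finite}

\subsection{Depth for Weyl groups}

\begin{prop}\label{prop:weyl}
Every element of a finite Weyl group has a reduced optimal factorization. Moreover, if $u\le w$ in Bruhat order, then $\dep(u)\le\dep(w)$.
\end{prop}

\begin{proof}
Take an optimal factorization of $w$ with as many factors as possible. If it is not reduced, fold two of its steps as in Observation~\ref{obs:fold}(b). By Lemma~\ref{lem:split}, each of the two steps is either deleted or replaced by two reflections of no greater total cost. So the cost drops, or else it stays the same and the number of factors grows. Both outcomes contradict our choice.

In the same way, Observation~\ref{obs:fold}(a) gives $\dep(rw)\le\dep(w)$ for all $r\in N(w)$, which implies the second statement.
\end{proof}

As a consequence, the maximal depths found in \cite{PT} and \cite{BBNW} are cases of a single formula.

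\begin{cor}
The largest depth in a finite Weyl group is $(\ell(w_0)+\ell_T(w_0))/2$, where $w_0$ is the longest element. In types $F_4$, $E_6$, $E_7$, and $E_8$ it equals $14$, $20$, $35$, and $64$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:weyl}, the maximum is attained at $w_0$. We use Kostant's cascade. The reflection $t$ in the highest root inverts exactly the positive roots that are not orthogonal to that root. So $w_0=tw_0'$ with lengths adding, where $w_0'$ is the longest element of the parabolic subgroup fixing the highest root. By induction, $w_0$ has a reduced factorization with mutually orthogonal roots. It has $\ell_T(w_0)$ factors, so its cost is $(\ell(w_0)+\ell_T(w_0))/2$, and no factorization can cost less.
\end{proof}

\subsection{A formula in the simply laced case}

Let $W$ be finite and simply laced. By \eqref{eq:rule}, the depth of a root is its height. Define the \emph{weight} of a factorization $t_1\cdots t_k$ to be $\sum_i\alpha_{t_i}$, so that its cost is the height of its weight. We compare weights coordinatewise, in the basis of simple roots.

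The \emph{quantum Bruhat graph} has vertex set $W$. It has an edge $u\to ut$ of weight $0$ when $\ell(ut)=\ell(u)+1$, and an edge $u\to ut$ of weight $\alpha_t$ when $\ell(ut)=\ell(u)-\ell(t)$. Postnikov \cite[Lemma 1]{Pos} proved that, for any $u,v\in W$, some directed path from $u$ to $v$ has total weight less than or equal to that of every directed path from $u$ to $v$. Let $\wt(w)$ be this least weight for paths from $w$ to $e$.

\begin{lem}\label{lem:wt}
Every factorization of $w$ has weight at least $\wt(w)$, and some factorization has weight equal to $\wt(w)$.
\end{lem}

\begin{proof}
If $t'\in N(t)$ and $t'\ne t$, then $\alpha=\alpha_{t'}$ satisfies $\ip{\alpha}{\alpha_t}=1$. So $\alpha'=\alpha_t-\alpha$ is a positive root, and $t't=t_{\alpha'}t_\alpha$. Thus a fold either deletes a factor, or splits a factor in two without changing the weight.

Start with any factorization of $w$, and apply Observation~\ref{obs:fold}(b) for as long as possible. Each application lowers the cost, or keeps the cost and adds factors, so the process ends. It ends at a reduced factorization of no greater weight. Read backwards, this is a path from $w$ to $e$ in the quantum Bruhat graph. This proves the first statement.

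For the second, we show by induction on the number of edges that any path from $w$ to $e$ yields a factorization of $w$ of no greater weight. Let $w\to wt$ be the first edge, and take a factorization of $wt$ given by the rest of the path. If the edge has weight $\alpha_t$, append the factor $t$. If it has weight $0$, then $wtw^{-1}\in N(wt)$, and we apply Observation~\ref{obs:fold}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemma~\ref{lem:wt}, we have $\dep(w)=\sum_s\ip{\omega_s}{\wt(w)}$, and $\ip{\omega_s}{\wt(w)}$ is the minimum of $\sum_i\ip{\omega_s}{\alpha_{t_i}}$ over all factorizations of $w$. We show that this minimum is $d_s(w)$.

A factorization gives a walk $\omega_s,\ x_1\omega_s,\ \ldots,\ x_k\omega_s=w\omega_s$ in the orbit. Its $i$th step is the reflection in the root $x_{i-1}\alpha_{t_i}$, and has length $\ip{\omega_s}{\alpha_{t_i}}$. Conversely, any walk from $\omega_s$ to $w\omega_s$ arises in this way from a sequence $t_1,\ldots,t_k$ for which $x_k^{-1}w$ fixes $\omega_s$. Then $x_k^{-1}w$ is a product of simple reflections other than $s$, and appending them does not change the sum.
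\end{proof}

\begin{ex}
In $\Sym_n$, the orbit of the $k$th fundamental weight consists of the $k$-subsets of $\{1,\ldots,n\}$, and an edge of length $1$ exchanges one element. So $d_{s_k}(w)=|\{i\le k:w(i)>k\}|$. Summing over $k$ gives \eqref{eq:PT}.
\end{ex}

\subsection{Depth for dihedral groups and $H_3$}

In these groups, reduced factorizations are too short to be improved.

\begin{obs}\label{obs:five}
In any Coxeter group, if $\ell_R(w)\le5$, then $w$ has a reduced optimal factorization.
\end{obs}

Indeed, a factorization that is not reduced has $k\ge2$ factors and costs at least $(\ell(w)+2+k)/2$. Since $k$ and $\ell_R(w)$ have the same parity, $\ell_R(w)\le5$ implies $\ell_R(w)\le k+2$.

In a dihedral group we have $\ell_R(w)\le2$ for all $w$, so the observation applies.

\begin{prop}\label{prop:H3}
Every $w\in H_3$ has $\ell_R(w)\le5$.
\end{prop}

\begin{proof}
Write $1,2,3$ for the generators, where $12$ has order $5$ and $23$ has order $3$. Let $D=\langle1,2\rangle$ be the stabilizer of a vertex of the icosahedron. There are four double cosets of $D$, one for each distance between vertices. Their shortest elements are
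\[ e,\qquad 3,\qquad 32123,\qquad x=3212132123. \]
Every $w$ can be written as $ayb$ with lengths adding, where $a,b\in D$ and $y$ is one of these four elements. The second and third are reflections, so $\ell_R(w)\le2+1+2$ unless $y=x$.

We have $x=w_0\cdot12121$ with $w_0$ central. Hence $x1=2x$ and $x2=1x$, and the last double coset consists of the elements $xb$ with $b\in D$, of length $10+\ell(b)$. Since $x=(32123)(1)(212)(3)$, we have $\ell_R(xb)\le5$ when $b$ is the identity or a reflection. For the other four elements, braid moves give
\begin{align*}
x\cdot12&=2x2=(321232123)(1)(2)(3),\\
x\cdot21&=1x1=(3121213)(212)(1)(3),\\
x\cdot2121&=1(2x2)1=(13212321231)(2)(3)(1),\\
x\cdot1212&=2(1x1)2=(231212132)(121)(3)(2).
\end{align*}
Each word on the right has $10+\ell(b)$ letters, so these factorizations are reduced.
\end{proof}

\subsection{When no optimal factorization is reduced}

Let $\tau=(1+\sqrt5)/2$, so that $\tau^2=1+\tau$ and $\tau^3=1+2\tau$. Number the simple roots of $H_4$ so that $\ip{\alpha_1}{\alpha_2}=-\tau$ and $\ip{\alpha_2}{\alpha_3}=\ip{\alpha_3}{\alpha_4}=-1$. We write vectors in this basis. Let
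\begin{align*}
\beta&=s_2s_1s_3s_2s_1s_2s_3\alpha_4=(\tau^2,\tau^3,\tau^2,1),\\
\gamma&=s_4s_3s_2\alpha_1=(1,\tau,\tau,\tau).
\end{align*}
By \eqref{eq:rule}, these roots have depths $8$ and $4$. For $\delta=(a,b,c,d)$ we have
\begin{equation}\label{eq:H4}
\ip{\delta}{\beta}=\tau(b-a)+(1-\tau)d,\qquad\ip{\delta}{\gamma}=(1-\tau)a+\tau d.
\end{equation}
In particular $\ip{\beta}{\gamma}=0$, so $w=t_\beta t_\gamma$ is an involution.

\begin{prop}\label{prop:H4}
This element has $\dep(w)\le12$, while $\ell(w)=20$ and $\ell_R(w)\ge6$.
\end{prop}

\begin{proof}
The first claim is clear. The root $\varepsilon=(0,1,1,1)$ is inverted by both $t_\beta$ and $t_\gamma$, so $\ell(w)\le15+7-2=20$. On the other hand, \eqref{eq:H4} shows that $w$ inverts the twenty positive roots in Table~\ref{tab:H4}. So $\ell(w)=20$, and these are all of the roots that $w$ inverts.

\begin{table}[h]
\[
\begin{array}{c|c||c|c}
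\delta&\text{witness}&-w\delta&\text{witness}\\ \hline
(0,1,0,0)&&(\tau^3,1+3\tau,\tau^3,\tau)&\alpha_3\\
(0,0,0,1)&&(0,0,1,1)&\alpha_3\\
(0,1,1,1)&&(\tau^3,1+3\tau,\tau^3,\tau^2)&\eta_2\\
(0,1,1,0)&\alpha_3&(\tau^3,1+3\tau,2\tau,\tau)&\eta_1\\
(1,\tau,0,0)&\eta_1&(1,\tau,\tau,0)&\alpha_3\\
(\tau,\tau^2,1,0)&\eta_1&(\tau,\tau^2,\tau,0)&\alpha_3\\
(\tau,\tau^2,1,1)&\eta_1&(\tau,\tau^2,\tau^2,1)&\alpha_3\\
(\tau,\tau^2,\tau,\tau)&\eta_2&(\tau,\tau^2,\tau^2,\tau)&\alpha_3\\
(\tau^2,\tau^3,\tau^2,\tau)&\eta_2&(\tau^2,\tau^3,2\tau,\tau)&\alpha_3\\
\beta&\eta_3&\beta&\\
\gamma&\eta_4&\gamma&
\end{array}
\]
\caption{The positive roots inverted by $w$. The witness beside a root is inverted by the reflection in that root, but not by $w$.}\label{tab:H4}
\end{table}

The table refers to the positive roots
\begin{align*}
\eta_1&=s_1s_2\alpha_1=(\tau,\tau,0,0),&\eta_3&=-t_\beta\varepsilon=(\tau^2,2\tau,\tau,0),\\
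\eta_2&=s_4\eta_3=(\tau^2,2\tau,\tau,\tau),&\eta_4&=-t_\gamma\varepsilon=(\tau,\tau,\tau,\tau).
\end{align*}
The first factor $t$ of a reduced factorization satisfies $t\in N(t)\subseteq N(w)$. So its root appears in the table and has no witness, which means that it is one of $\alpha_2,\alpha_4,\varepsilon$. Since $w=w^{-1}$, the same is true of the last factor. Thus there is no reduced factorization with two factors, as it would have total length at most $10$. By parity, it remains to rule out a reduced factorization $w=t_1t_2t_3t_4$, whose cost would be $12$.

Suppose that $t_1\ne t_4$. Any two of $\alpha_2,\alpha_4,\varepsilon$ form a basis together with $\beta$ and $\gamma$. To check this, evaluate on $\beta$ and $\gamma$ the functionals $(a,c)$, $(a,c-d)$, and $(a,b-c)$, which vanish on the three pairs. A product of four reflections with independent roots fixes no nonzero vector. But $t_1t_\beta t_\gamma t_4=t_2t_3$ fixes a plane, which is a contradiction.

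Suppose instead that $t_1=t_4=t_\delta$. Then $t_2t_3$ is the product of the reflections in the orthogonal roots $t_\delta\beta$ and $t_\delta\gamma$, so the roots of $t_2$ and $t_3$ lie in the plane that these span. The roots of $H_4$ spanning a plane form a system of type $A_1\times A_1$, $A_2$, or $I_2(5)$, and only the first has an orthogonal pair. So $t_2$ and $t_3$ are the reflections in $t_\delta\beta$ and $t_\delta\gamma$, and the cost is $2\dep(\delta)+\dep(t_\delta\beta)+\dep(t_\delta\gamma)$. For $\delta=\alpha_2,\alpha_4,\varepsilon$, equation \eqref{eq:rule} gives
\[ 2+7+4,\qquad 2+9+3,\qquad 6+7+1. \]
(For the last, $t_\varepsilon\gamma=\alpha_1$, and applying $t_\varepsilon=s_2s_3s_4s_3s_2$ to $\beta$ one letter at a time gives depths $7,6,5,6,7$.) None of these equals $12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
An irreducible finite Coxeter group is a Weyl group, a dihedral group, $H_3$, or $H_4$. The identity holds in the first three cases by Proposition~\ref{prop:weyl}, Observation~\ref{obs:five}, and Proposition~\ref{prop:H3}. It fails for the element of Proposition~\ref{prop:H4}, where $(\ell(w)+\ell_R(w))/2\ge13$.
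\end{proof}

\section{Depth and directed paths}\label{sec:directed}

In this section we prove the two halves of Theorem~\ref{thm:directed}.

\subsection{When an optimal factorization is directed}

Reduced factorizations are not enough in affine groups.

\begin{ex}\label{ex:A2}
In type $\widetilde{A}_2$, two braid moves and two cancellations give
\[ (s_0s_1s_2s_1s_0)(s_1s_2s_0s_2s_1)=s_0s_1s_2s_0s_1s_2s_0s_1. \]
No braid move applies to the word on the right, so it is the only reduced word for this element $w$. It contains no palindrome of length greater than one as a consecutive subword. Hence $\ell_R(w)=\ell(w)=8$, while $\dep(w)\le6$.
\end{ex}

\begin{prop}
Every element of a finite or affine Weyl group has a directed optimal factorization.
\end{prop}

\begin{proof}
Among the optimal factorizations of $w$, choose one that minimizes $\sum_i\dep(t_i)^2$. Suppose that $\ell(x_j)<\ell(x_{j-1})$. By Observation~\ref{obs:fold}(c), we may delete step $j$ and fold an earlier step $i$.

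If step $i$ is deleted too, or if case (i) of Lemma~\ref{lem:split} applies to it, then the cost drops, which is impossible. In case (ii), the cost changes by $1-\dep(t_j)$. So $\dep(t_j)=1$, and the new factorization is also optimal. The depths $\dep(t_i)$ and $1$ have been replaced by two depths that have the same sum and are both at least $2$. This lowers the sum of squares, a contradiction.
\end{proof}

\subsection{When no optimal factorization is directed}

Let $W=\Sym_6*\langle a\rangle$. This is the Coxeter group generated by $s_1,\ldots,s_5$ and $a$, with no braid relation involving $a$. The length of an element is the sum of the lengths of the terms in its normal form in the free product. Let
\[ x=456123,\qquad y=563412,\qquad w=x\,a\,y^{-1}. \]
For $g\in\Sym_6$, define
\[ F(g)=\dep(xg^{-1})+\ell(g)+\dep(gy^{-1}), \]
with depths computed in $\Sym_6$. By \eqref{eq:PT}, we have $\dep(gh^{-1})=\frac12\sum_i|g(i)-h(i)|$. The factorization $w=(xax^{-1})(xy^{-1})$ shows that
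\[ \dep(w)\le(\ell(x)+1)+\dep(xy^{-1})=10+5=15. \]
The next two lemmas show that every directed factorization costs at least $16$.

\begin{lem}\label{lem:free}
Every directed factorization of $w$ costs at least $1+F(g)$ for some $g\in\Sym_6$ with $g\le y$ in Bruhat order.
\end{lem}

\begin{proof}
Every vertex on the corresponding path lies below $w$ in Bruhat order. By the subword property, the path runs inside $\Sym_6$ up to some element $u$, and after that its vertices have the form $paq$ with $p,q\in\Sym_6$. The steps up to $u$ cost at least $\dep(u)$. The next label $u^{-1}paq$ is an involution, so it equals $gag^{-1}$ with $g=q^{-1}$. This step costs $\ell(g)+1$ and leads to $(ug)\,a\,g^{-1}$.

Consider a later step from $paq$ to $p'aq'$. If $p=p'$, then the label is the transposition $q^{-1}q'$, and $q<q'$. If $p\ne p'$, then the label is $q^{-1}azaq'$ with $z=p^{-1}p'$. Since it is a reflection, $q'=q$ and $z$ is a transposition, and the step costs $\ell(q)+1+\dep(z)$.

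The steps of the first kind carry $g^{-1}$ up to $y^{-1}$. So $g\le y$, these steps cost at least $\dep(gy^{-1})$ in total, and $\ell(q)\ge\ell(g)$ throughout. Let $z_1,\ldots,z_m$ be the transpositions from the steps of the second kind. The $i$th such step costs more than $\ell(g)+\dep(z_i)\ge\dep(gz_ig^{-1})$. Since $x=ugz_1\cdots z_m$, we have
\[ xg^{-1}=u\,(gz_1g^{-1})\cdots(gz_mg^{-1}). \]
So these steps, together with the steps up to $u$, cost at least $\dep(xg^{-1})$. Adding the contributions proves the lemma.
\end{proof}

\begin{lem}
If $g\le y$, then $F(g)\ge15$.
\end{lem}

\begin{proof}
Let $r=(4,3,3,3,3,4)$ and $c=(2,1,0,0,1,2)$, and put
\[ M_{ij}=|j-x(i)|+|j-y(i)|+|j-i|-r_i-c_j. \]
Explicitly,
\[ M=\begin{pmatrix}
1&1&1&0&0&2\\
5&3&3&2&0&0\\
4&2&0&1&1&1\\
1&1&1&0&2&4\\
0&0&2&3&3&5\\
2&0&0&1&1&1
\end{pmatrix}. \]
Writing $M(g)=\sum_iM_{i,g(i)}$, we have
\[ 2F(g)=26+M(g)+2(\ell(g)-\dep(g)). \]
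Suppose that $F(g)\le14$. The only permutation with $M(g)=0$ is $y$, and $\ell(y)-\dep(y)=4$. So $1\le M(g)\le2$ and $\ell(g)=\dep(g)$. The latter condition says that $g$ avoids $321$ \cite[Theorem 4.1]{PT}.

Rows $2$ and $5$ show that $g(2)\ge4$ and $g(5)\le3$. If $g(2)=4$, then rows $2$ and $4$ contribute at least $3$. If $g(5)=3$, then so do rows $5$ and $3$. Hence $g(2)\ge5$ and $g(5)\le2$. Because $g$ avoids $321$, the values $3$ and $4$ cannot occupy positions $3$ or $4$, so they occupy positions $1$ and $6$. Rows $3$ and $4$ now contribute at least $1$ each, which forces $g(1)=4$ and $g(3)\ge5$.

Thus $\{g(1),g(2),g(3)\}=\{4,5,6\}$. But $y(3)=3$, so the tableau criterion \cite[Section 2.6]{BB} shows that $g\not\le y$.
\end{proof}

This completes the proof of Theorem~\ref{thm:directed}.

\section{Depth in the affine symmetric group}\label{sec:affine}

For $n\ge2$, the group $\Aff_n$ consists of the bijections $w:\mathbb{Z}\to\mathbb{Z}$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. Its reflections are the periodic transpositions $t_{jk}$, where $j<k$ and $j\not\equiv k\pmod n$. Counting inversions \cite[Section 8.3]{BB} gives
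\[ \dep(t_{jk})=k-j-\left\lfloor\frac{k-j}{n}\right\rfloor=f(k-j). \]

We read a factorization of $w$ from right to left, as a motion of particles in which particle $i$ travels from $i$ to $w(i)$. Congruent particles move together, and we identify them. The factor $t_{jk}$ moves one particle to the right by $k-j$ and another to the left by $k-j$. We say that these two particles \emph{meet}.

\begin{obs}\label{obs:boost}
Replace a factor $t_{jk}$ by $t_{j,k+cn}$, where $c\ge0$. The cost rises by $c(n-1)$. The two particles that meet there end $cn$ further to the right and to the left, respectively, and the other particles are unaffected.
\end{obs}

We call this operation \emph{boosting} the factor by $c$.

\subsection{Bounds for depth}

Charge each factor to the particle that it moves to the right. Suppose that a particle makes $k\ge1$ rightward moves, of sizes $h_1,\ldots,h_k$ and total size $H$. No $h_i$ is divisible by $n$, so the particle is charged
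\begin{equation}\label{eq:charge}
\sum_i f(h_i)=H-\sum_i\left\lfloor\frac{h_i}{n}\right\rfloor\ge H-\left\lfloor\frac{H-k}{n}\right\rfloor\ge f(H).
\end{equation}
Since $f$ is weakly increasing, particle $i$ is charged at least $f(w(i)-i)$. Hence $\dep(w)\ge L^+(w)$. Charging the particle that moves left gives $\dep(w)\ge L^-(w)$ in the same way.

For an upper bound, let $D(w)=\sum_{i=1}^n\max\{w(i)-i,0\}$. Lewis and Tenner \cite[Theorem 3.1]{LT} proved that $w$ has a factorization into reflections $t_{jk}$ for which the differences $k-j$ sum to $D(w)$. Therefore
\begin{equation}\label{eq:D}
\dep(w)\le D(w).
\end{equation}

A \emph{translation} is an element with $w(i)=i+n\lambda_i$ for $1\le i\le n$, where $\lambda\in\mathbb{Z}^n$ has sum zero. Let $|\lambda|$ be the sum of the positive entries of $\lambda$.

\begin{prop}\label{prop:trans}
Suppose that $\lambda$ has $p$ positive entries and $q$ negative entries. The corresponding translation $w$ has
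\[ \dep(w)=L(w)=(n-1)|\lambda|+\max\{p,q\}. \]
\end{prop}

\begin{proof}
The value of $L(w)$ follows from $f(nc)=(n-1)c+1$ for $c\ge1$. We must find a factorization of this cost. Replacing $w$ by its inverse if necessary, we may assume that $p\ge q\ge1$.

Suppose that $p=q$, and first consider the translation by the vector of signs of $\lambda$. If we delete its fixed points and renumber, it becomes an element of $\Aff_{2p}$. Each inversion of that element pairs a right-moving particle with a left-moving one, and every such pair of particles occurs. So a reduced word for it gives a factorization in $\Aff_n$ in which no particle moves in the wrong direction, every move is shorter than $n$, and every right-moving particle meets every left-moving one. Its cost is $pn$.

Choose integers $c_{ij}\ge0$, indexed by the pairs with $\lambda_i>0>\lambda_j$, that have row sums $\lambda_i-1$ and column sums $|\lambda_j|-1$. This is possible because both totals are $|\lambda|-p$. Boost one meeting of $i$ and $j$ by $c_{ij}$. The result is a factorization of $w$ of cost $pn+(n-1)(|\lambda|-p)$, as required.

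Now suppose that $p>q$. Let $\lambda_i=c$ be the smallest positive entry, and let $\lambda_j$ be the most negative entry. Then $c\le|\lambda|/p<|\lambda|/q\le|\lambda_j|$. The translation by $c(e_i-e_j)$ has depth $(n-1)c+1$, by the previous case. Splitting it off lowers $p$ by one and leaves $q$ unchanged, so we are done by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}(a) and (b)]
We have shown that $L(w)\le\dep(w)$. If $w(i)\le i+n$ for all $i$, then $L^+(w)=D(w)$. So part (b) follows from \eqref{eq:D} and Proposition~\ref{prop:trans}.

For the upper bound in (a), write $d_i=w(i)-i$. Let $K^+$ and $K^-$ be the sums of $\lfloor(|d_i|-1)/n\rfloor$ over the positive and the negative $d_i$, respectively, and let $K=\min\{K^+,K^-\}$. Then $L(w)=D(w)-K$. We can choose $\lambda$ with sum zero and $|\lambda|=K$ so that each nonzero $\lambda_i$ has the sign of $d_i$ and satisfies $n|\lambda_i|<|d_i|$. Write $w$ as the product of an element $w'$ and the translation by $\lambda$, so that $w'(i)=w(i)-n\lambda_i$. Then $D(w')=D(w)-nK$. By \eqref{eq:D} and Proposition~\ref{prop:trans},
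\[ \dep(w)\le(D(w)-nK)+(n-1)K+(n-1)=L(w)+n-1.\qedhere \]
\end{proof}

\subsection{Depth is hard to compute}

We reduce from the following problem. Given positive integers $a_1,\ldots,a_N$ with sum $mB$, where $m\ge2$, can they be divided into $m$ groups, each with sum $B$? This problem includes \textsc{3-Partition}, so it is NP-hard even when the numbers are written in unary \cite{GJ}.

\begin{proof}[Proof of Theorem~\ref{thm:affine}(c)]
Let $n=m(N+2)-1$. Call the particles $1,\ldots,m$ \emph{carriers}. For $1\le g\le N$, call the particle $m(g+1)$ the $g$th \emph{item}. Call the remaining particles in $\{1,\ldots,n\}$ \emph{fillers}. There are $m-1$ fillers immediately before each item, and $m-1$ after the last item.

We move the carriers to the right by treating the particles $m+1,\ldots,n$ in order.
\begin{itemize}
\item An item is swapped with the rightmost carrier, which is adjacent to it.
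\item A filler is either swapped with the leftmost carrier, or swapped with all $m$ carriers in turn, from right to left.
\end{itemize}
The two options leave the filler in the same place, and they leave the carriers in the same set of places. The first shifts the order of the carriers cyclically, and the second preserves it. So we can arrange for each item to meet any carrier that we like, and we can use the last $m-1$ fillers to restore the original order of the carriers. The resulting permutation $v\in\Sym_n$ does not depend on these choices. It moves each carrier right by $n-m$, each item left by $1$, and each filler left by less than $n$. Every step moves a carrier to the right, so each of these factorizations of $v$ costs $m(n-m)$.

Define $w\in\Aff_n$ by
\[ w(i)=\begin{cases}v(i)+nB&\text{if $i$ is a carrier,}\\ v(i)-na_g&\text{if $i$ is the $g$th item,}\\ v(i)&\text{if $i$ is a filler.}\end{cases} \]
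These values are polynomially bounded in the size of the unary input, and
\[ L^+(w)=L^-(w)=m(n-m)+(n-1)mB. \]

Suppose that the division into groups exists. Assign one carrier to each group, let each item meet the carrier of its group, and boost the meeting of the $g$th item by $a_g$. This is a factorization of $w$ of cost $L(w)$.

Conversely, suppose that some factorization costs $L(w)$. Then the lower bound on the charge is attained for every particle, under both ways of charging. In particular, items and fillers never move right, and carriers never move left. So the leftward moves of the $g$th item have total size $H=1+na_g$. Equality in \eqref{eq:charge} requires $\lfloor(H-k)/n\rfloor=a_g$, which forces $k=1$. Thus the item makes a single move, in which it meets a carrier and moves that carrier right by $1+na_g$. Each carrier travels a total distance of $n-m+nB<n(B+1)$. Hence the numbers $a_g$ of the items that it meets sum to at most $B$. Since all the $a_g$ sum to $mB$, each of these $m$ sums equals $B$.
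\end{proof}

\section{Open questions and further remarks}

Theorems~\ref{thm:reduced} and~\ref{thm:directed} decide the directed path question for every irreducible finite or affine Coxeter group but one. Our method does not reach $H_4$, because the conclusion of Lemma~\ref{lem:split} fails there. In the notation of Proposition~\ref{prop:H4}, the element $t_\varepsilon t_\beta$ has only three factorizations into two reflections, with costs $10$, $11$, and $15$, whereas $\dep(t_\beta)=8$. A finite computation, which we have not carried out, would answer the following.

\begin{ques}
Does every element of $H_4$ have a directed optimal factorization?
\end{ques}

The group in Lemma~\ref{lem:free} has rank six, and we have not tried to make it as small as possible.

\begin{ques}
What is the least rank of a Coxeter group containing an element with no directed optimal factorization?
\end{ques}

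Finally, Theorem~\ref{thm:affine}(c) shows that the error term in part (a) cannot be removed, but we do not claim that $n-1$ is its best value.

\begin{ques}
What is the maximum of $\dep(w)-L(w)$ over $\Aff_n$? What are the analogues of $L$ in the other affine types?
\end{ques}

\end{document}
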